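\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}_3(\mathbb{F}_2[t,t^{-1}])}

\title{Countable groups in mapping class groups\\ of infinite-type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the mapping class group of an infinite-genus surface without planar ends need not contain every countable group: if the number of ends is finite and at least two, it does not contain the lamplighter group. We then determine when it does contain every countable group, for all orientable surfaces whose space of ends is countable or a finite disjoint union of self-similar clopen sets. The embeddings come from the Alexander method, and they exist for some surfaces all of whose hyperbolic isometry groups are finite.
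\end{abstract}

\section{Introduction}

Throughout, $S$ is a connected orientable surface of infinite type without boundary, and $\mcg(S)$ is the group of its orientation-preserving homeomorphisms up to isotopy. We call $\mcg(S)$ \emph{universal} if it contains every countable group. For $S$ of infinite genus with no planar ends, Aougab, Patel and Vlamis \cite{APV} showed that $\mcg(S)$ contains every finite group, and that it is universal when the space of ends is self-similar; see also \cite{KS}. Their groups act by hyperbolic isometries, and they showed that on the remaining surfaces without planar ends such groups are virtually cyclic. This leaves a question which appears in the K3 problem list\footnote{We quote the problem from memory, and have not rechecked its wording or its number.} \cite{K3}: \emph{does the mapping class group of an infinite-genus surface with no planar ends always contain every countable group?}

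Our first result is that it does not, already for the ladder surface. Let $L=(\Z/2)\wr\Z$ be the lamplighter group.

\begin{Thm}\label{T1}
If $S$ has at least two ends, then $L$ does not embed in the pure mapping class group of $S$. If moreover $S$ has finitely many ends, then $L$ embeds neither in $\mcg(S)$ nor in $\mathrm{Homeo}(S)$.
\end{Thm}

We next ask which surfaces have a universal mapping class group. An end is \emph{recurrent} if it is not isolated in its $\mcg(S)$-orbit. We say that $S$ is \emph{split} if there is a closed $\mcg(S)$-invariant set of ends $Z$, containing all recurrent nonplanar ends, that has a relatively clopen subset $U\neq\varnothing,Z$ with finite $\mcg(S)$-orbit.

\begin{Thm}\label{T2}
Consider the following conditions.
\begin{enumerate}
\item $\mcg(S)$ contains every countable group.
\item $\mcg(S)$ contains $\SL$.
\item $S$ has infinite genus and is not split.
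\end{enumerate}
For every $S$ we have $(1)\Rightarrow(2)\Rightarrow(3)$. The three conditions are equivalent if the space of ends is countable, or is a finite disjoint union of self-similar clopen sets. In the countable case they hold exactly when the genus is infinite and the space of ends is self-similar.
\end{Thm}

Planar ends are allowed here. The hypothesis on the space of ends holds whenever $\mcg(S)$ is locally coarsely bounded, see \cite[\S5]{MR}. For other spaces of ends we do not decide whether (3) implies (1). The theorem also gives universal groups of a new kind.

\begin{Cor}\label{C}
There is a surface $S$ without planar ends that contains a compact non-displaceable subsurface, and for which $\mcg(S)$ contains every countable group.
\end{Cor}

By \cite{APV}, every complete hyperbolic metric on such a surface has finite isometry group. Subgroups that do not come from isometries were built in \cite{AHLPS} using shift maps, for particular families of groups. In the other direction, \cite{APV} gives obstructions when the genus is finite or there is a finite positive number of planar ends. These use a single finite group, so they cannot apply to surfaces without planar ends. We use instead a sequence of finite subgroups, and compare their orders with their diameters in a finitely generated group.

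Our embeddings come from the idea behind the Alexander method of Hern\'andez Hern\'andez, Morales and Valdez \cite{HMV}. They correct a homeomorphism along an exhaustion, leaving the earlier stages untouched, and conclude that a countable system of curves determines a mapping class. We start from an abstract system of curves with a group action, and build both the surface and the homeomorphisms by corrections of this kind. Their theorem then supplies the group law. The system need not be locally finite, and this is what takes us beyond isometries.

\medskip
\noindent\textbf{Reader's guide.} In \S\ref{S2} we collect the results we quote and some facts on spaces of ends. The embeddings are constructed in \S\ref{S3}. In \S\ref{S4} we prove the obstructions, without using \S\ref{S3}, and then deduce the results above. A counting argument needed in \S\ref{S3} is postponed to the appendix.

\section{Preliminaries}\label{S2}

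An \emph{end space} is a compact, metrizable, totally disconnected space with a closed subset of points called nonplanar. Homeomorphisms between subsets of end spaces must respect the nonplanar points. A \emph{copy} of $B$ in $A$ is a compact open subset of $A$ homeomorphic to $B$. We write $E$ for the end space of $S$ and $E_\infty$ for its nonplanar part.

By \cite{Richards}, the genus and the end space determine $S$, every end space occurs, and every homeomorphism of $E$ is induced by a mapping class. If $Z\supset E_\infty$ is closed, filling in the ends outside $Z$ gives a surface $S_Z$ with end space $Z$. The map $\pi_1(S)\to\pi_1(S_Z)$ is onto, and homeomorphisms of $S$ preserving $Z$ extend to $S_Z$.

\begin{Thm}[{\cite[Corollary 1.2]{HMV}}]\label{Alex}
A homeomorphism of $S$ that fixes the isotopy class of every essential simple closed curve is isotopic to the identity.
\end{Thm}

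\begin{Thm}[{\cite[Theorem 2]{ACCL}}]\label{Niel}
Every finite subgroup of $\mcg(S)$ is realized by a group of isometries of a hyperbolic metric on $S$.
\end{Thm}

The group $\SL$ is generated by elementary matrices over a finitely generated ring, so it has property (T) by \cite{EJ}. The elementary matrix $e_{12}(1)$ and $\mathrm{diag}(t,1,t^{-1})$ generate a copy of $L$ in it. Property (T) passes to finite-index subgroups, implies finite generation, and implies that every $1$-cocycle with values in a unitary representation is a coboundary \cite{BHV}. Every finite-index subgroup of $L$ contains a copy of $L$, generated by a nontrivial element of $\bigoplus_\Z\Z/2$ and a nontrivial element of $\Z$.

Following \cite{MR}, a nonempty end space $A$ is \emph{self-similar} if in every finite clopen partition of $A$ some part contains a copy of $A$. We call $p\in A$ a \emph{centre} if every compact open subset of $A\setminus p$ has a copy in $V\setminus p$, for every neighbourhood $V$ of $p$. The next lemma is a standard swindle; compare the radial symmetry of \cite{APV}.

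\begin{Lem}\label{centre}
Let $A$ be a nonempty end space.
\begin{enumerate}
\item If $p$ is a centre, and $B$ is a countable disjoint union of end spaces each having a copy in $A\setminus p$, then $(A\setminus p)\sqcup B\cong A\setminus p$.
\item $A$ is self-similar if and only if it has a centre. Every clopen neighbourhood of a centre is homeomorphic to $A$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Choose successively disjoint copies of the pieces of $B\times\N$ in $A\setminus p$, converging to $p$. Their union is clopen in $A\setminus p$, and $(B\times\N)\sqcup B\cong B\times\N$.

(2) Let $V$ be a clopen neighbourhood of a centre $p$. Applying (1) to $V$ gives $A\setminus p\cong V\setminus p$, hence $A\cong V$. Thus $A$ is self-similar.

Conversely, if $A$ is self-similar, compactness gives a point $p$ all of whose neighbourhoods contain a copy of $A$. Let $B\subset A\setminus p$ be compact open. Let $A'$ be a copy of $A$ in a neighbourhood $V$ of $p$, with $B',p'$ corresponding to $B,p$. If $p\notin B'$ we are done. Otherwise $A'\setminus p$ is a neighbourhood of $p'$, so it contains a copy of $A$, and hence of $B$.
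\end{proof}

\begin{Def}
Let $E=A_1\sqcup\dots\sqcup A_k$ be a partition into self-similar clopen sets. Join $u,v\in\{1,\dots,k\}$ by an edge if the orbit of some recurrent nonplanar end meets both $A_u$ and $A_v$. The partition is \emph{linked} if this graph is connected.
\end{Def}

\begin{Lem}\label{linked}
Suppose that $S$ is not split. If $E$ is countable, then it is self-similar. If $E$ has a finite partition into self-similar clopen sets, then it has a linked one.
\end{Lem}

\begin{proof}
Let $E$ be countable. No end is recurrent, since the closure of its orbit would be perfect. As $S$ is not split, every finite invariant set has at most one point. Every nonempty closed invariant set contains a finite one, its last nonempty Cantor--Bendixson derivative. So there is a fixed end $p$ in the closure of every orbit.

We show that a compact open $B\subset E\setminus p$ has a copy in $V\setminus p$ for every neighbourhood $V$ of $p$, by induction on the rank of $B$. The finitely many points of top rank in $B$ can be sent to distinct points of $V\setminus p$. So they have disjoint clopen neighbourhoods in $B$ with disjoint copies there. The rest of $B$ has smaller rank, so it has a copy in a smaller punctured neighbourhood of $p$ that misses these copies. Hence $p$ is a centre.

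For the second statement take $k$ minimal. Let $p_u$ be a centre of $A_u$ and $O_u$ its orbit. If $O_u$ met $A_v\setminus p_v$ with $v\ne u$, then $A_u$ would have a copy in $A_v\setminus p_v$. Lemma \ref{centre} would give $A_u\sqcup A_v\cong A_v$, against minimality. So $O_u\subset A_u\cup\{p_1,\dots,p_k\}$. If $p_v\in O_u$ for some $v\neq u$, then $O_u=O_v\subset\{p_1,\dots,p_k\}$. Hence each $O_u$ is finite or contained in $A_u$.

Suppose that the graph is disconnected, and let $U$ be the union of the $A_u$ in one component. Let $Z$ be the closure of the union of the $O_u$ and the set of recurrent nonplanar ends. The orbit of each such end lies in $U$ or in its complement. So $Z\cap U$ is preserved by the finite-index subgroup that fixes the finite $O_u$ pointwise. Thus $S$ is split, a contradiction.
\end{proof}

\section{Alexander method for diagrams}\label{S3}

We first define abstract systems of curves and arcs, and show that their symmetries give mapping classes. We then construct such systems for an arbitrary countable group. Finally we adjust the space of ends.

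\begin{Def}
A \emph{diagram} $\cD$ consists of the following data.
\begin{enumerate}
\item A countable set of \emph{strands}, each an oriented circle (a \emph{curve}) or a compact interval (an \emph{arc}).
\item A set of \emph{vertices}. A vertex identifies two points on different strands, at least one of which is a curve. No point is used twice, two strands share finitely many vertices, and the endpoints of arcs are vertices.
\item A cyclic order of the half-edges at each vertex, for which either the two strands cross, or an arc ends on the left or on the right of a curve.
\item For some curves $\delta$, a \emph{cap}: a connected oriented surface with boundary $\delta$, lying on its right. The only vertices on such a curve are endpoints of arcs on its left.
\end{enumerate}
We require the set of strands to be an increasing union of finite sets $J_n$ with two properties: $J_n$ contains the curves through the endpoints of its arcs, and the union $K_n$ of its strands and their caps is connected.
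\end{Def}

We work in the piecewise linear category. The cyclic orders thicken $K_n$ to an oriented surface $N_n$ with compact boundary, such that $N_n\setminus K_n$ is a collar of $\partial N_n$. Identify $N_n$ with a regular neighbourhood of $K_n$ in the interior of $N_{n+1}$. Then $S(\cD)=\bigcup_n N_n$ is a connected oriented surface without boundary. An \emph{automorphism} of $\cD$ permutes the strands and the caps by homeomorphisms that respect all the data. It need not extend to $S(\cD)$, but it does so up to homotopy.

\begin{Lem}\label{realize}
Let $G$ act on $\cD$ by automorphisms, and suppose that $S(\cD)$ has infinite type. There is a homomorphism $\rho:G\to\mcg(S(\cD))$ such that $\rho(g)(c)$ is freely homotopic to $g(c)$ for every loop $c$ in every $K_n$.
\end{Lem}

\begin{proof}
For embeddings into $S(\cD)$, write $f\approx f'$ if they differ by a compactly supported ambient isotopy. By uniqueness of regular neighbourhoods and collars \cite{RS}, two orientation-preserving embeddings of $N_n$ that agree on $K_n$ are equivalent in this sense. Fix $g\in G$. Since cyclic orders are preserved, $g|_{K_n}$ and $g^{-1}|_{K_n}$ extend to orientation-preserving embeddings $\varphi_n,\psi_n:N_n\to S(\cD)$.

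Suppose that $f\approx\varphi_n$. Take $m>n$ so large that $gK_n\subset K_m$, and that the interior of $N_m$ contains $\varphi_n(N_n)$ and the support of the isotopy. Conjugating the isotopy by $\psi_m$ gives $\psi_mf\approx\psi_m\varphi_n$. The latter map is the identity on $K_n$. So there is $h\approx\psi_m$ such that $hf$ is the identity on $N_n$. By symmetry there are $n'>m$ and $f'\approx\varphi_{n'}$ such that $f'h$ is the identity on $N_m$. On $N_n$ we have $f'=f'hf=f$.

Continuing in this way gives two sequences of embeddings, in which each term extends the previous one. Their unions are mutually inverse homeomorphisms of $S(\cD)$. The first of them, $f_g$, sends each loop $c$ in $K_n$ to a loop homotopic to $g(c)$. Every loop is homotopic into some $K_n$, so $f_gf_{g'}$ and $f_{gg'}$ agree on isotopy classes of curves. By Theorem \ref{Alex} they are isotopic.
\end{proof}

Fix a countably infinite group $G$ and a tree $T$ with vertices $1,\dots,k$. For an edge $\varepsilon$ put $I_\varepsilon=\{\varepsilon\}\times\N\times G$, and let $I=\bigsqcup I_\varepsilon$. Then $G$ acts freely on $I$, and it acts on $\{0,1\}^I$. Number the two sides of each edge by $0$ and $1$. Let $e_v\in\{0,1\}^I$ be the $G$-fixed point whose coordinates in $I_\varepsilon$ all record the side of $\varepsilon$ containing $v$. For $\varepsilon=uv$, let $Y_\varepsilon\cong\{0,1\}^{I_\varepsilon}$ be the set of points that agree with $e_u$ and $e_v$ outside $I_\varepsilon$. Put
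\[X=\{e_1,\dots,e_k\}\cup\bigcup_\varepsilon Y_\varepsilon.\]
Two of the cubes $Y_\varepsilon$ meet only if their edges share a vertex $v$, and then only at $e_v$.

\begin{Def}
A \emph{decoration} of $X$ is a countable free $G$-set $\cR$, with an equivariant map $r\mapsto y_r\in X$ and end spaces $R_r$, possibly empty, that depend only on the orbit of $r$. We require each nonempty open subset of $X$ to contain $y_r$ for infinitely many $r$.
\end{Def}

We say that the \emph{piece} $R_r$ sits at $y_r$. For a clopen $C\subset X$, let $C[\cR]$ be the disjoint union of $C$ and the pieces sitting in $C$. We make $X[\cR]$ an end space as follows. Each piece is clopen, and the points of $X$ are nonplanar. The basic neighbourhoods of $y\in X$ are the sets $C[\cR]$ with $y\in C$, with finitely many pieces removed.

\begin{Lem}\label{model}
For every decoration, $G$ embeds in the mapping class group of the infinite-genus surface with end space $X[\cR]$.
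\end{Lem}

\begin{proof}
We build a diagram with curves $\alpha_i$ for $i\in I$ and $\delta_r$ for $r\in\cR$. The curve $\delta_r$ has a cap $\Sigma_r$ of positive genus with end space $R_r$, the same along each orbit. At the same time we define \emph{labels} $\lambda_i\in\{0,1\}$ on the complement of $\alpha_i$ in the diagram, subject to the following rule.
\begin{quote}
$(*)$ $\lambda_i$ is locally constant along every strand. It is $1$ on the half-edges to the left of $\alpha_i$ and $0$ on those to its right.
\end{quote}
During the construction we record only the order of the vertices on each strand. A \emph{place} on a curve is a cut of its cyclic order, where new vertices can be inserted. A \emph{site} is a place together with a side, which must be the left one for $\delta_r$. Each site has a \emph{position} $(\lambda_i)_{i\in I}$; for a site on $\alpha_i$, the value $\lambda_i$ is given by the side. We give $\delta_r$ the constant position $y_r$.

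\smallskip
\noindent\textbf{First part: the curves.} For $i\in I_\varepsilon$ choose an enumeration $<_i$ of $I_\varepsilon\setminus i$, equivariantly in $i$. For $j\in I_\varepsilon\setminus i$, let $\Omega'_{ij}$ be the finite set of $q\in Y_\varepsilon$ whose coordinates in $I_\varepsilon$ vanish outside $\{l:l<_ij\}$. Put $\Omega_{ij}=\Omega'_{ij}\cup\Omega'_{ji}$.

For each ordered pair $(i,j)$ and each $q\in\Omega_{ij}$, introduce a vertex $(i,j,q)$ at which $\alpha_j$ crosses $\alpha_i$ from right to left. Give it the labels $\lambda_l=q_l$ for $l\ne i,j$. Along $\alpha_i$, the label $\lambda_j$ must then pass from $1$ to $0$ at $(i,j,q)$, and from $0$ to $1$ at $(j,i,q)$.

We now order these vertices along $\alpha_i$. Let $H_n$ consist of the first $n$ indices for $<_i$. Form a directed graph on $\{0,1\}^{H_n}$ whose edges are the $(i,j,q)$ and $(j,i,q)$ with $j\in H_n$. Such an edge changes the $j$th coordinate as just prescribed, and its other coordinates are those of $q$. The edges come in opposite pairs. The graph is connected, because the sets $\Omega'_{ij}$ provide an edge erasing the last nonzero coordinate of any point. Hence it has an Euler circuit.

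Deleting the edges in the last direction, and forgetting that coordinate, turns an Euler circuit for $H_{n+1}$ into one for $H_n$. By K\"onig's lemma there is a compatible sequence of circuits. It defines a cyclic order on the vertices of $\alpha_i$, and labels along $\alpha_i$ that satisfy $(*)$ and agree with the labels of the vertices. The labels outside $I_\varepsilon$ are taken constant, equal to their values on $Y_\varepsilon$. We do this for one $i$ in each orbit and translate.

Each circuit visits all of $\{0,1\}^{H_n}$. By K\"onig's lemma again, the positions of the sites on $\alpha_i$ are exactly the points of $Y_\varepsilon$. This remains true when further vertices are inserted.

\smallskip
\noindent\textbf{Second part: the arcs.} Let $\sigma,\sigma'$ be sites with positions $y,y'\in X$, and let $\Delta=\{i:y_i\ne y'_i\}$. Given a linear order on $\Delta$, let $y^i$ be obtained from $y$ by changing the coordinates of $\Delta$ that precede $i$. We can choose the order so that $y^i\in Y_\varepsilon$ whenever $i\in\Delta\cap I_\varepsilon$. Indeed, if $y\in Y_{\varepsilon_0}$ and $y'\in Y_{\varepsilon_s}$, list the blocks $\Delta\cap I_\varepsilon$ in the order of the path $\varepsilon_0,\dots,\varepsilon_s$ of $T$.

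To \emph{join} $\sigma$ to $\sigma'$ is to add an arc from $\sigma$ to $\sigma'$ that crosses the curves $\alpha_i$, $i\in\Delta$, in this order, and nothing else. It crosses $\alpha_i$ once, arriving at a site of position $y^i$. The labels extend along the arc, changing from $y_i$ to $y'_i$ at this crossing, and $(*)$ still holds.

Choose a countable invariant set of sites that includes one on each permitted side of each interval cut from a curve by finitely many vertices. Join all ordered pairs of these sites. New vertices assigned to the same place are ordered arbitrarily. All choices can be made equivariantly, since $G$ acts freely on the curves. Repeat this step countably many times, and take the union. Finally, realize the countable order on one strand of each orbit by points of a circle or an interval, and translate.

Any two curves are now joined by an arc, so we have a diagram $\cD$ on which $G$ acts. The surface $S'=S(\cD)$ has infinite genus, and Lemma \ref{realize} gives $\rho:G\to\mcg(S')$. If $g\neq1$, then $\rho(g)$ sends a nonseparating curve of $\Sigma_r$ into the disjoint cap $\Sigma_{gr}$. So $\rho$ is injective.

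\smallskip
\noindent\textbf{Third part: the ends.} By $(*)$, the label $\lambda_i$ extends uniquely to a locally constant function on $N_n\setminus\alpha_i$, for $\alpha_i\in J_n$, equal to $1$ on the left of $\alpha_i$ and $0$ on its right. Hence it extends to $S'\setminus\alpha_i$. Let $X_n$ be the projection of $X$ to the coordinates $i$ with $\alpha_i\in J_n$. We claim that these labels give a bijection $\pi_0(S'\setminus K_n)\to X_n$.

Each component contains the collar of a circle of $\partial N_n$. Since arcs do not meet each other, this collar runs along a permitted side of an interval of some curve. So the labels of the component lie in $X_n$. If two components have the same labels, the second part provides an arc between such sides whose interior misses $K_n$. So the components coincide. Finally, every element of $X_n$ is the projection of some $y_r$ with $\delta_r\notin J_n$, and it labels the component containing $\Sigma_r$. This proves the claim.

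The components of $S'\setminus K_n$ correspond to those of $S'\setminus N_n$. So the end space of $S'$ is the inverse limit of the spaces
\[X_n\sqcup\bigsqcup_{\delta_r\in J_n}R_r,\]
where the bonding maps send each new piece $R_r$ to the projection of $y_r$. This limit is $X[\cR]$. The ends in $X$ are nonplanar, because each component above contains infinitely many caps.
\end{proof}

To obtain the required space of ends, we need to distribute orbits evenly in a cube. Let $Y=\{0,1\}^{\N\times G}$ with any compatible metric, and let $Y^\circ$ be the complement of its two constant points. We postpone the proof of the next lemma to the appendix.

\begin{Lem}\label{count}
For $n\geq1$ there are finite families $P_n$ of disjoint nonempty compact open subsets of $Y^\circ$, integers $d_n\ge1$, and finite lists $Q_n$ of nonzero finitely supported points of $Y$, such that:
\begin{enumerate}
\item the members of $P_n$ have diameter less than $1/n$, and the members of $\bigcup_nP_n$ cover $Y^\circ$;
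\item each member of $P_n$ is the union of $d_n$ members of $P_{n+1}$;
\item for each $C\in P_n$, exactly one pair $(q,g)\in Q_n\times G$ satisfies $gq\in C$.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{universal}
If $S$ has infinite genus and $E$ has a linked partition, then $\mcg(S)$ is universal.
\end{Lem}

\begin{proof}
It suffices to embed every countably infinite group $G$. Let $p_v$ be a centre of $A_v$. It is nonplanar, since $A_v$ contains a nonplanar end. Let $T$ be a spanning tree of the graph of the partition. By Lemma \ref{model}, it is enough to find a decoration with $X[\cR]\cong E$.

\smallskip
\noindent\textbf{First part: the edges.} Let $\varepsilon=uv$, and let $x$ be a recurrent nonplanar end whose orbit meets $A_u$ and $A_v$. The orbit meets each in an infinite set. So $x$ has a clopen neighbourhood $W_1$ with copies in $A_u\setminus p_u$ and in $A_v\setminus p_v$. Use one coordinate to divide $Y_\varepsilon$ into two halves, one containing $e_u$ and the other $e_v$. Apply Lemma \ref{count} to $Y_\varepsilon$, with a metric for which the halves are at distance at least $1$.

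We subdivide $W_1$ as in a construction of Glimm \cite{Glimm}. Given a clopen $W_n\ni x$, choose homeomorphisms $f_{n,1},\dots,f_{n,d_n}$ of $E$ that send $x$ to distinct points of $W_n$. Choose a clopen $W_{n+1}\subset W_n$ containing $x$, so small that the sets $f_{n,j}(W_{n+1})$ are disjoint and lie in $W_n$, and that all sets
\[f_{m,j_m}\circ\dots\circ f_{n,j_n}(W_{n+1}),\qquad m\le n,\]
have diameter less than $1/n$. Put $R_n=W_n\setminus\bigcup_jf_{n,j}(W_{n+1})$.

Thus $W_m$ is the root of a tree of nested clopen sets. A set of level $n$ consists of one copy of $R_n$ and $d_n$ sets of level $n+1$. Each infinite branch shrinks to a single point, which is nonplanar.

For each $n$ and each $(q,g)\in Q_n\times G$, put a piece $R_n$ of level $n$ at $gq$. Let $C\in P_m$. Its subsets in $P_m,P_{m+1},\dots$ form a tree with the same branching as above, and each set of level $n$ carries exactly one piece of level $n$. An isomorphism of the two trees gives a bijection from $C$, together with its pieces of level at least $m$, onto $W_m$. It matches neighbourhood bases, so it is a homeomorphism. Only finitely many pieces of lower level sit in $C$, because each $q$ has finite support. Hence $C[\cR]$ is a finite disjoint union of spaces that have copies in $W_1$.

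\smallskip
\noindent\textbf{Second part: the vertices.} Write $A_v\setminus p_v=\bigsqcup_{j\in\N}B_j$ with $B_j$ compact open, possibly empty. For each $(j,g)\in\N\times G$, put a piece $B_j$ at $e_v$. Together with the pieces of the first part, these form a decoration.

Let $X_v$ be the union of $e_v$ and the halves containing it. The sets $X_v$ form a clopen partition of $X$. By Lemma \ref{count}(1) and (2), $X_v\setminus e_v$ is a disjoint union of sets $C$ as in the first part. So $X_v[\cR]\setminus e_v$ is the disjoint union of $A_v\setminus p_v$ and countably many spaces with copies in $A_v\setminus p_v$. By Lemma \ref{centre} it is homeomorphic to $A_v\setminus p_v$. Taking one-point compactifications gives $X_v[\cR]\cong A_v$, and therefore $X[\cR]\cong E$.
\end{proof}

\section{Obstructions}\label{S4}

We begin by bounding the order of a finite group that fixes a homology class, in terms of how far it moves a single loop. This excludes the lamplighter group. We then use property (T) to find an invariant homology class when $S$ is split.

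Let $\alpha,\beta$ be free homotopy classes of oriented loops in a path-connected space, and let $a\in\pi_1$ represent $\alpha$. Define $d(\alpha,\beta)$ as the least $D$ such that $\beta$ is represented by $a$ times a product of $D$ commutators. This number is finite exactly when $\alpha$ and $\beta$ are homologous. It satisfies the triangle inequality and is preserved by homeomorphisms.

\begin{Lem}\label{graph}
Let a finite group $F$ act on a connected graph $\Gamma$, freely on oriented edges, and let $m$ be the largest order of an element of $F$. Let $\alpha$ be a loop that is nonzero in $H_1(\Gamma;\Z)$. If $D\geq1$ and $d(\alpha,g\alpha)\le D$ for all $g\in F$, then $|F|<384\,Dm$.
\end{Lem}

\begin{proof}
All paths are reduced edge paths. We identify a cyclically reduced loop $\beta$ with the bi-infinite periodic path it defines. For a finite path $w$, let $n_w(\beta)$ count the occurrences of $w$ in $\beta$, modulo shifts by the length of $\beta$. Put $h_w(\beta)=n_w(\beta)-n_w(\beta^{-1})$, so that $h_w(g\alpha)=h_{g^{-1}w}(\alpha)$.

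Call $w$ \emph{popular} if $h_{gw}(\alpha)\neq0$ for more than half of the $g\in F$. A \emph{turn} is a pair of consecutive edges. A family $\cW$ of paths is \emph{thin} if, in any path, each turn lies in at most two occurrences of members of $\cW$.

\smallskip
\noindent\textbf{First part: thin families.} We claim that if $\cW$ is thin, $F$-invariant, and has no popular member, then
\begin{equation}\label{few}
\#\{w\in\cW:h_w(\alpha)\neq0\}\le192D.
\end{equation}
We use the counting quasimorphisms of Brooks \cite{Brooks}; see \cite[\S\S2.2--2.3]{Cal} for the standard facts. Choose a finite $\cW_0\subset\cW$ and signs $s_w$. For a finite path $u$, put
\[\varphi(u)=\sum_{w\in\cW_0}s_w\big(\#\{\text{occurrences of $w$ in $u$}\}-\#\{\text{occurrences of $w$ in $u^{-1}$}\}\big).\]
By thinness, $\varphi$ is additive up to an error of $4$ when a path is cut in two. So it is a quasimorphism on $\pi_1(\Gamma)$ of defect at most $12$. Its homogenization $\bar\varphi=\sum s_wh_w$ is within $12$ of $\varphi$. It therefore has defect at most $48$, and is bounded by $48$ on commutators. Hence $|\bar\varphi(\alpha)-\bar\varphi(g\alpha)|\le96D$. As $\cW_0$ and the signs are arbitrary,
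\[\sum_{w\in\cW}|h_w(\alpha)-h_w(g\alpha)|\le96D.\]
Now average over $g\in F$. Each $w$ with $h_w(\alpha)\ne0$ contributes at least $1/2$, because it is not popular. This proves \eqref{few}.

\smallskip
\noindent\textbf{Second part: a maximal path.} The \emph{code} of a path is the word formed by the $F$-orbits of its successive turns. By freeness, two paths with the same nonempty code differ by a unique element of $F$. A word has \emph{period} $p\geq1$ if its letters at distance $p$ agree. Call a path \emph{lean} if the length of its code is at most twice its least period. A single edge is lean, since its code is empty.

Some edge $e$ has $h_e(\alpha)\ne0$. It is popular, because all the loops $g\alpha$ are homologous. The code of any popular path occurs in that of $\alpha^{\pm1}$, so the length of $\alpha$ is one of its periods. Hence there is a longest popular lean path $w$. Let $\ell$ be the length of its code and $p$ the least period.

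\smallskip
\emph{Case 1: $\ell<2p$.} Let $\cW$ consist of all paths obtained by adding one edge at the end of a translate of $w$. They are lean and longer than $w$, so none is popular. Occurrences of members of $\cW$ start at least $p$ apart, and each has at most $2p$ turns. So $\cW$ is thin. We have $h_{gw}=\sum_eh_{(gw)e}$, and the paths $gw$ are distinct. Now \eqref{few} gives $|F|/2<192D$.

\smallskip
\emph{Case 2: $\ell=2p$.} We first note that a path $(e_i)$ whose code has period $p$ contains at most $m$ distinct translates of $w$. Indeed, suppose it contains one. By freeness there is $s\in F$ with $e_{i+p}=se_i$ throughout. Two occurrences of the code of $w$ start at positions congruent modulo $p$, since otherwise that code would have a smaller period. So the translates that occur lie in one $\langle s\rangle$-orbit.

If the code of $\alpha$ has period $p$, then so does that of $\alpha^{-1}$, and $|F|/2<2m$. Suppose that it does not. Let $\cW$ consist of the paths with code $aub$, where $a$ and $b$ are letters, $u$ has period $p$ and contains the code of $w$, and neither $au$ nor $ub$ has period $p$. We call the subpath with code $u$ the \emph{middle}.

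These paths are lean. To see this, write $u=u_1\cdots u_n$, so that $n\ge2p$, and let $q$ be a period of $aub$. If $p+q\le n$, then
\[b=u_{n+1-q}=u_{n+1-q-p}=u_{n+1-p},\]
and $ub$ would have period $p$. So $q\ge n-p+1$, which gives $2q\ge n+2$. Being lean and longer than $w$, the members of $\cW$ are not popular.

The family is also thin. The middles of two distinct occurrences share at most $p-1$ turns, since otherwise their union would have period $p$. Each middle has at least $2p$ turns. So among any three occurrences, at least two turns lie between the first middle and the last. The first and last occurrences then share no turn.

Every occurrence of $gw$ in $\alpha^{\pm1}$ lies in the middle of exactly one occurrence of a member of $\cW$. Therefore
\[h_{gw}(\alpha)=\sum_{v\in\cW}\#\{\text{occurrences of $gw$ in the middle of $v$}\}\cdot h_v(\alpha).\]
By \eqref{few}, at most $192D$ paths $v$ contribute, and each contributes to at most $m$ translates. Thus $|F|/2<192Dm$.
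\end{proof}

\begin{Lem}\label{surface}
Lemma \ref{graph} also holds for a faithful orientation-preserving action of $F$ on a connected noncompact surface $S'$, in place of $\Gamma$.
\end{Lem}

\begin{proof}
The map $S'\to S'/F$ is a branched covering of surfaces. Each inequality $d(\alpha,g\alpha)\le D$ is witnessed by a map of a compact connected surface into $S'$. Choose a compact connected subsurface of $S'/F$, with no branch point on its boundary, whose preimage contains all these witnesses. Its boundary is nonempty, so it is a regular neighbourhood of a graph whose vertices include its branch points. The preimage deformation retracts equivariantly onto a graph, on whose oriented edges $F$ acts freely. The component containing $\alpha$ contains every $g\alpha$, so it is invariant. Apply Lemma \ref{graph} to it.
\end{proof}

\begin{Lem}\label{lamp}
Suppose that $L$ is a subgroup of $\mcg(S)$ or of $\mathrm{Homeo}^+(S)$. Then $S$ has infinite genus. Moreover, no closed $L$-invariant set $Z$ with $E_\infty\subset Z\subset E$ has an $L$-invariant clopen subset $U\ne\varnothing,Z$.
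\end{Lem}

\begin{proof}
Let $a,\tau$ be the standard generators of $L$, with $a^2=1$. The subgroup
\[F_n=\langle\tau^ia\tau^{-i}:0\le i<n\rangle\cong(\Z/2)^n\]
consists of elements of word length at most $3n$. It acts faithfully on $S$ by homeomorphisms, by Theorem \ref{Niel} or by hypothesis.

If the genus were finite, every $F_n$ would act faithfully on the closed surface $S_\varnothing$. This contradicts the Hurwitz bound in genus at least two. On the sphere and the torus it is impossible for $n>3$.

Suppose that $Z$ and $U$ exist. Then $L$ acts on the free homotopy classes of loops in $S_Z$, preserving $d$, and $F_n$ acts faithfully on $S_Z$. Take a closed subsurface of $S_Z$ with compact boundary whose set of ends is $U$. The homology class of its oriented boundary depends only on $U$, so it is $L$-invariant. It is nonzero, because it has intersection number $\pm1$ with a proper line from $U$ to $Z\setminus U$. Represent it by a loop $\alpha$.

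Let $C\ge1$ bound $d(\alpha,s\alpha)$ for $s=a,\tau^{\pm1}$. By the triangle inequality, $d(\alpha,g\alpha)\le3nC$ for $g\in F_n$. Lemma \ref{surface} gives $2^n<384\cdot3nC\cdot2$ for all $n$, which is absurd.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
For the pure mapping class group, apply Lemma \ref{lamp} with $Z=E$. Now let $E$ be finite. A copy of $L$ in $\mcg(S)$ or $\mathrm{Homeo}(S)$ has a finite-index subgroup that preserves orientation and fixes every end. This subgroup contains another copy of $L$, and Lemma \ref{lamp} applies again.
\end{proof}

The set $Z$ in the definition of a split surface need not contain $E_\infty$. The next lemma removes this difficulty. It uses property (T) through its known consequence for commensurated subsets, see \cite{Cornulier}.

\begin{Lem}\label{extend}
Let a group $G$ with property {\rm(T)} act on an end space $Z_1$. Let $Z_0\subset Z_1$ be closed and invariant, and suppose that every point of $Z_1\setminus Z_0$ is isolated in its orbit. Then every invariant clopen subset $U_0$ of $Z_0$ extends to an invariant clopen subset of $Z_1$.
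\end{Lem}

\begin{proof}
For a clopen set $U$, let $\partial U$ be the union of the sets $U\triangle sU$, where $s$ runs over a finite generating set of $G$. Call a closed invariant $Z\supset Z_0$ \emph{bad} if $U_0$ has no invariant clopen extension to $Z$. Suppose that $Z_1$ is bad.

The intersection of a chain of bad sets is bad. Otherwise some clopen $U\subset Z_1$ extends $U_0$ and has $\partial U$ disjoint from the intersection, hence from a member of the chain. So there is a minimal bad set $Z\neq Z_0$. From now on we work inside $Z$.

For a compact open $B\subset Z\setminus Z_0$, the set $\{x\in B:Gx\cap B=\{x\}\}$ is closed. These countably many sets cover $Z\setminus Z_0$. By Baire's theorem one of them contains a nonempty compact open set $O$, and $O$ meets each orbit at most once. So $\pi(gx)=x$ defines a continuous map $\pi:GO\to O$. By minimality $Z\setminus GO$ is not bad. Hence $U_0$ extends to a clopen $U\subset Z$ with $\partial U\subset GO$.

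Let $x\in O$. Finitely many translates of $O$ cover $\partial U$, so $\partial U\cap Gx$ is finite. Thus $g\mapsto1_{gU}-1_U$ is a cocycle with values in $\ell^2(Gx)$. It is a coboundary, so on $Gx$ the function $1_U$ differs from a constant by an element of $\ell^2(Gx)$. This means that $U\cap Gx$ is finite or cofinite in $Gx$.

There is therefore a finite union $B_x$ of translates of $O$ such that $U\triangle B_x$ contains $Gx$ or misses it. The compact set $\partial(U\triangle B_x)\subset GO$ misses $Gx$. So it misses $\pi^{-1}(O_x)$ for some neighbourhood $O_x$ of $x$ in $O$.

Partition $O$ into finitely many clopen sets $O_j\subset O_{x_j}$, and let $B=\bigcup_j\big(B_{x_j}\cap\pi^{-1}(O_j)\big)$. This set is compact and open. The clopen set $U\triangle B$ extends $U_0$, and it is invariant on $Z\setminus GO$ and on each $\pi^{-1}(O_j)$. So $Z$ is not bad, a contradiction.
\end{proof}

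\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Clearly (1) implies (2). Assume (2). The genus is infinite by Lemma \ref{lamp}. Suppose that $S$ is split by $U_0\subset Z_0$, and let $G$ be the stabilizer of $U_0$ in $\SL$. It has finite index, so it has property (T) and contains a copy of $L$.

Put $Z_1=Z_0\cup E_\infty$. No end of $Z_1\setminus Z_0$ is recurrent. So Lemma \ref{extend} extends $U_0$ to a $G$-invariant clopen subset of $Z_1$, different from $\varnothing$ and $Z_1$. This contradicts Lemma \ref{lamp}, and proves (3).

Under either hypothesis on $E$, Lemmas \ref{linked} and \ref{universal} show that (3) implies (1). The last assertion follows from the same two lemmas, since a partition with one part is linked.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C}}]
Let $B$ be the disjoint union of a Cantor set and a point. Let $A$ be the one-point compactification of $B\times\N$, with all points nonplanar. The point at infinity is a centre of $A$. Let $S$ have end space $A\sqcup A\sqcup A$.

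The points of the Cantor sets are recurrent and form one orbit. So the partition is linked, and $\mcg(S)$ is universal by Lemma \ref{universal}. The three centres are the only accumulation points of the isolated ends, so they form an invariant set. A pair of pants separating them is therefore non-displaceable, see \cite[\S2]{MR}.
\end{proof}

\appendix
\section{Appendix}

Here we prove Lemma \ref{count}. For a finitely supported $y\in Y$ and a compact open $C\subset Y^\circ$, put
\[\nu_y(C)=\#\{g\in G:gy\in C\}.\]
This is finite, since $gy$ tends to the zero point as $g$ leaves finite sets. A \emph{list} is a finite sequence $Q$ of finitely supported points, with repetitions allowed, and $\nu_Q=\sum_{q\in Q}\nu_q$. Call a finite family $P$ of disjoint compact open sets \emph{balanced} if every finitely supported point belongs to a list $Q$ with $\nu_Q$ constant on $P$. We construct balanced families $P_n$ by induction, starting from $P_0=\varnothing$.

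\smallskip
\emph{Refining $P_n$.} Choose a finite family $P$ of disjoint nonempty compact open subsets of $Y^\circ$, of diameter less than $1/(n+1)$, such that each member of $P_n$ is a union of members of $P$. We also require $P$ to cover the points at distance at least $1/(n+1)$ from both constant points.

The vectors $\nu_y|_P$ span a finite-dimensional rational vector space. Since $P_n$ is balanced, we can concatenate lists to get a list $Q$ whose vectors span this space, and such that $\nu_Q$ is constant on $P_n$. For $n\geq1$, call this constant $d_n$. Finitely supported points are dense, so $m_C=\nu_Q(C)\ge1$ for all $C\in P$.

Every finitely supported $y$ belongs to a list $Q'$ such that
\begin{equation}\label{prop}
\nu_{Q'}(C)=b\,m_C\qquad\text{for all }C\in P,
\end{equation}
for some integer $b$. Indeed, write $a\nu_y=\sum_{q\in Q}a_q\nu_q$ on $P$, with integer coefficients and $a\ge1$. For $b$ large, take $a$ copies of $y$ and $b-a_q$ copies of each $q$.

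\smallskip
\emph{Constructing $P_{n+1}$.} Let $M=\prod_{C\in P} m_C$. Choose a finite $B\subset\N$ with $2^{|B|}\ge M$, such that no member of $P$ depends on the coordinates in $B\times G$. Choose a surjection $\theta:Y\to\Z/M$ that depends only on the coordinates in $B\times\{1\}$. Split each $C\in P$ into the $m_C$ nonempty sets
\[C_j=\{y\in C:\theta(y)\equiv j \bmod m_C\},\]
and let $P_{n+1}$ consist of all these sets. This ensures conditions (1) and (2) of the lemma.

Changing the coordinates of $y$ in $B\times G$ does not affect whether $gy\in C$, for $C\in P$. Also, $\theta(gy)$ depends only on the coordinates of $y$ in $B\times\{g^{-1}\}$. So for finitely supported $y$, by changing finitely many such coordinates, we can prescribe $\theta(gy)$ for each of the finitely many $g$ with $gy\in\bigcup P$.

Modify the entries of $Q$ in this way so that, for each $C\in P$, the $m_C$ pairs $(q,g)$ with $gq\in C$ give distinct residues modulo $m_C$. After discarding zero entries, which contribute nothing, we get a list $Q_{n+1}$ satisfying (3).

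\smallskip
\emph{The family $P_{n+1}$ is balanced.} Given $y$, take a list $Q'$ containing $y$ as in \eqref{prop}. Replace each entry $z$ by $M$ modifications $z^0=z,z^1,\dots,z^{M-1}$ with $\theta(gz^s)=\theta(gz)+s$ whenever $gz\in\bigcup P$. The new list $Q''$ contains $y$, and
\[\nu_{Q''}(C_j)=\frac{M}{m_C}\,\nu_{Q'}(C)=Mb\]
for all $C$ and $j$. This completes the induction.\qed

\end{document}
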